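\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem*{PropertyA}{Property A}

\newcommand{\hb}{\hat{\bm{b}}}
\newcommand{\pb}{\underline{\hat{b}}}
\newcommand{\py}{\underline{y}}

\begin{document}

\title{Targeting in Networks as the Division of a Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planner spends a limited budget on changing incentives in a network game. Galeotti, Golub, and Goyal describe her best policy in terms of the network's principal components. How little is needed to prove their theorem? We take as the planner's choice the amount she \emph{spends} on each component. The theorem then follows from one observation: money goes only where its marginal return is highest. The proof needs no multiplier theorem, no second-order condition, and no root-finding, and it treats convex and concave welfare together. It also replaces the genericity condition of the original proof by one that is necessary and sufficient.
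\end{abstract}

\maketitle

\section{Introduction}

We consider a planner who can alter the private returns of the players in a network game, at a quadratic cost. A change aimed at one player spreads to the others through their best responses. Theorem 1 of \citet{GGG}, henceforth GGG, gives the policy that maximizes equilibrium welfare: it rescales each principal component of the status quo by a factor that depends on the corresponding eigenvalue and on the shadow price of the budget. Our aim is a simpler proof of this theorem.

The difficulty is that welfare may be convex in the intervention. The usual first-order conditions can then have many solutions. The theorem singles out the right one by a lower bound on the shadow price, and that bound does not follow from those conditions.

Our approach is to measure the intervention in money. Spending $s$ on a principal component raises welfare by $cs+2|d|\sqrt{s}$, for constants $c$ and $d$ specific to that component. The planner equalizes marginal returns across the components she funds, so that
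\[
\mu=c+\frac{|d|}{\sqrt{s}}
\]
for a common number $\mu$. This one equation (a) produces the shadow price, (b) shows that it exceeds $c$, which is the required bound, and (c) gives the optimal intervention when solved for $\sqrt{s}$.

Theorem \ref{thm} is the result of GGG, proved in this way. Their proof takes the status quo to be generic, and ours does not. Two supplements follow, neither of which is used in the proof. Proposition \ref{prop:sharp} shows that the conclusion is false in the one case we exclude, and Proposition \ref{prop:price} confirms that $\mu$ is the derivative of maximal welfare with respect to the budget.

We turn to earlier work. Optimizing a quadratic function on a ball is known in numerical analysis as the trust-region subproblem. Its optimality conditions, which reappear below as (\ref{eq:key}), are classical.\footnote{See \citet{FG}, \citet{Gay}, \citet{Sorensen}, and \citet{MS}. In the networks literature, \citet[Lemma 10]{KN} treat targeting as a problem of this kind, assuming only that the status quo has a nonzero projection on the top eigenspace. \citet{GGGR} and \citet{NT} carry the analysis of GGG to other settings.} Both of our ingredients are also known. Choosing signs and passing to squared coordinates is a standard way to reveal the hidden convexity of the trust-region subproblem; see \citet{BT} and \citet[Section 2.7]{Xia}. That is the work closest to ours, and the choice of signs appears in GGG as well. The equalization of marginal returns is Gossen's second law, called Gibbs' lemma in operations research; \citet{Patriksson} surveys the subject. What we add is the remark that the two together yield the whole theorem from a single transfer of money, without any result from optimization theory. Section \ref{sec:compare} compares this with the shortest earlier argument that we know.

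Section \ref{sec:model} states the planner's problem, and Section \ref{sec:PC} rewrites it in terms of spending. Section \ref{sec:optimal} gives the results, and Section \ref{sec:conclusion} concludes. Proofs are in Appendix \ref{sec:proofs}.

\section{The model}\label{sec:model}

The setting and notation are those of GGG. Each of $n$ individuals picks an action $a_i\in\mathbb{R}$, and $i$'s best response is $a_i=b_i+\beta\sum_j g_{ij}a_j$. Here $b_i$ is $i$'s \emph{standalone marginal return} and $\bm{G}=(g_{ij})$ is the network. The sign of $\beta$ distinguishes strategic complements from strategic substitutes.

\begin{assumption}\label{as:sym}
$\bm{G}$ is a real symmetric matrix.
\end{assumption}

\begin{assumption}\label{as:rad}
Every eigenvalue of $\beta\bm{G}$ lies in $(-1,1)$.\footnote{GGG also take the eigenvalues of $\bm{G}$ to be distinct. We do not need this.}
\end{assumption}

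\noindent The game therefore has exactly one equilibrium, $\bm{a}^*=[\bm{I}-\beta\bm{G}]^{-1}\bm{b}$. Write $W(\bm{b})$ for total utility at this equilibrium. The theorem concerns games with the following property.

\begin{PropertyA}
There is a constant $w$ such that $W(\bm{b})=w\Vert\bm{a}^*\Vert^2$ for all $\bm{b}$.
\end{PropertyA}

\noindent For instance, GGG's investment game has $w=1/2$, and their public good game has $w=-1$.

Starting from a status quo $\hb$ and a budget $C>0$, the planner chooses an \emph{intervention} $\bm{y}=\bm{b}-\hb$ to solve
\begin{equation}
\max_{\bm{y}}\ W(\hb+\bm{y})\qquad\text{s.t.}\qquad\Vert\bm{y}\Vert^2\le C. \tag{IT}
\end{equation}
When $w<0$ her ideal is $\bm{b}=\bm{0}$. We suppose that she cannot reach it with money to spare.

\begin{assumption}\label{as:budget}
Either $w>0$, or else $w<0$ and $C\le\Vert\hb\Vert^2$.\footnote{The arXiv version of GGG prints the bound as $C<\Vert\hb\Vert$, but the discussion before it and the proof both use $C<\Vert\hb\Vert^2$. We also allow equality.}
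\end{assumption}

\section{Principal components}\label{sec:PC}

Fix an orthonormal basis $\bm{u}^1,\dots,\bm{u}^n$ of eigenvectors of $\bm{G}$, its \emph{principal components}, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. For a vector $\bm{x}$, write $\underline{x}_\ell=\bm{u}^\ell\cdot\bm{x}$. If $\bm{x}\ne\bm{0}$, its \emph{cosine similarity} to $\bm{u}^\ell$ is $\rho(\bm{x},\bm{u}^\ell)=\underline{x}_\ell/\Vert\bm{x}\Vert$. Put
\[
\alpha_\ell=\frac{1}{(1-\beta\lambda_\ell)^2}>0,\qquad c_\ell=w\alpha_\ell,\qquad d_\ell=w\alpha_\ell\,\pb_\ell .
\]
Since $\underline{a}^*_\ell=\underline{b}_\ell/(1-\beta\lambda_\ell)$, Property A says that $W(\bm{b})=\sum_\ell c_\ell\underline{b}_\ell^2$. The gain from an intervention and its cost are thus
\begin{equation}\label{eq:gain}
W(\hb+\bm{y})-W(\hb)=\sum_{\ell=1}^n\left(c_\ell\,\py_\ell^2+2d_\ell\,\py_\ell\right),
\qquad \Vert\bm{y}\Vert^2=\sum_{\ell=1}^n\py_\ell^2 .
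\end{equation}

To spend $s\ge0$ on component $\ell$ is to set $\py_\ell=\pm\sqrt{s}$. Both signs cost the same, so an optimizing planner has $d_\ell\,\py_\ell\ge0$, and her gain from that component is
\begin{equation}\label{eq:v}
v_\ell(s)=c_\ell s+2|d_\ell|\sqrt{s}.
\end{equation}
All that remains for her to decide is how to divide the budget.

\section{Optimal interventions}\label{sec:optimal}

One degenerate case has to be set aside. Let $\bar\alpha=\max_\ell\alpha_\ell$, let $M=\{\ell:\alpha_\ell=\bar\alpha\}$ be the set of most amplified components, and let
\[
\bar{C}=\sum_{\ell\notin M}\left(\frac{\alpha_\ell}{\bar\alpha-\alpha_\ell}\right)^2\pb_\ell^2 .
\]

\begin{assumption}\label{as:nondeg}
If $w>0$ and $\pb_\ell=0$ for every $\ell\in M$, then $C<\bar{C}$.
\end{assumption}

\noindent GGG impose a stronger condition in the course of their proof, namely that $\pb_\ell\ne0$ for all $\ell$. Section \ref{sec:fail} shows that Assumption \ref{as:nondeg} cannot be weakened.

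\begin{theorem}[Galeotti, Golub, and Goyal]\label{thm}
Under Assumptions \ref{as:sym}--\ref{as:nondeg} and Property A, problem (IT) has a unique solution $\bm{y}^*$. It uses the entire budget, and
\begin{equation}\label{eq:sim}
\rho(\bm{y}^*,\bm{u}^\ell)=\frac{\Vert\hb\Vert}{\sqrt{C}}\;\rho(\hb,\bm{u}^\ell)\;\frac{w\alpha_\ell}{\mu-w\alpha_\ell},\qquad \ell=1,\dots,n.
\end{equation}
Here $\mu$ is the shadow price (Lagrange multiplier) of the budget. It exceeds every $w\alpha_\ell$, and it is the only such number that satisfies\footnote{Uniqueness has to be understood in this range, since (\ref{eq:LM}) has another root to the left of all its poles.}
\begin{equation}\label{eq:LM}
\sum_{\ell=1}^n\left(\frac{w\alpha_\ell}{\mu-w\alpha_\ell}\right)^2\pb_\ell^2=C.
\end{equation}
\end{theorem}

The argument is easiest to see in GGG's generic case, where no $d_\ell$ vanishes. Each $v_\ell$ then has infinite slope at zero, so the planner funds every component. Money can therefore be moved either way between any two components, and their marginal returns must have a common value:
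\[
\mu\;=\underbrace{\;w\alpha_\ell\;}_{\text{network amplification}}+\underbrace{\;w\alpha_\ell\,\pb_\ell\big/\py^*_\ell\;}_{\text{status quo premium}} .
\]
The premium is positive by the choice of sign, so $\mu>w\alpha_\ell$ and $\py^*_\ell=w\alpha_\ell\pb_\ell/(\mu-w\alpha_\ell)$. If money were left over, $\mu$ would be zero. Then $w<0$ and $\bm{y}^*=-\hb$, which by Assumption \ref{as:budget} leaves nothing over. Hence $\Vert\bm{y}^*\Vert^2=C$. This gives (\ref{eq:sim}) and (\ref{eq:LM}), and the left side of (\ref{eq:LM}) is strictly decreasing in $\mu$ on the relevant range. The proof in the appendix is the same argument, with some components allowed to go unfunded.

\subsection{What makes the proof simpler?}\label{sec:compare}

GGG show that the budget binds, locate the relative changes $\py^*_\ell/\pb_\ell$ by separate arguments for $w>0$ and $w<0$, invoke the Karush--Kuhn--Tucker theorem, and then rule out vanishing denominators. The classical derivation of the trust-region conditions also starts from a multiplier theorem. It obtains the bound on $\mu$ in a second step, by comparing the optimum with the other points of the sphere.

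The shortest earlier route that we know runs backwards, using the sufficiency argument of \citet{Sorensen} and \citet{MS}. It has three steps.
\begin{enumerate}
\item Write down the candidate $\py^\mu_\ell=d_\ell/(\mu-c_\ell)$.
\item Use the intermediate value theorem to find a root $\mu\ge0$ of (\ref{eq:LM}) above every $c_\ell$. The lower endpoint must be examined in three cases: $w<0$; $w>0$ with a pole at $w\bar\alpha$; and $w>0$ without one.
\item Prove that the candidate beats every feasible $\bm{y}$, by establishing the identity
\[
W(\hb+\bm{y}^\mu)-W(\hb+\bm{y})=\mu\left(C-\Vert\bm{y}\Vert^2\right)+\sum_\ell(\mu-c_\ell)\left(\py_\ell-\py^\mu_\ell\right)^2 .
\]
\end{enumerate}
In our proof one transfer of money does the work of all three. The formula is derived, so it need not be known beforehand. No root has to be found, because $\mu$ is read off the optimum. No global identity is needed, because the bound on $\mu$ only says that the square root is increasing. In exchange we use the derivative of $\sqrt{s}$ and the existence of an optimum, which the statement in GGG presupposes. The backward route is itself short, so the saving over it is in steps and cases more than in lines.

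\subsection{When does the characterization fail?}\label{sec:fail}

Assumption \ref{as:nondeg} excludes what \citet{MS} call the hard case. There the components in $M$ earn no premium, and they offer the constant marginal return $w\bar\alpha$. Once the returns elsewhere have fallen to that level, these components absorb all further money.

\begin{proposition}\label{prop:sharp}
Suppose Assumptions \ref{as:sym}--\ref{as:budget} and Property A hold but Assumption \ref{as:nondeg} does not. Then no solution of (\ref{eq:LM}) exceeds every $w\alpha_\ell$, so the conclusion of Theorem \ref{thm} is false.
\end{proposition}

\begin{example}[Two identical rivals]
Two individuals are joined by a link of weight $1$, with $\beta=-1/2$, $w=1/2$, and $\hb=(1,1)$. Then $\alpha_1=4/9$, $\alpha_2=4$, $\pb_1^2=2$, and $\pb_2=0$. Hence $M=\{2\}$, and the characterization holds exactly when $C<\bar{C}=1/32$.
\end{example}

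\subsection{The value of a larger budget}

GGG use the term shadow price for the Lagrange multiplier, and we have followed them. The number $\mu$ is also the marginal value of the budget. Let $V(C)$ be the maximum in (IT).

\begin{proposition}\label{prop:price}
Under the hypotheses of Theorem \ref{thm}, $V$ is differentiable at $C$, and $V'(C)=\mu$.
\end{proposition}

\section{Concluding remarks}\label{sec:conclusion}

Measured in money, the planner's problem is that of a consumer with additively separable utility, whose goods are the principal components. The sign of $w$, which decides whether welfare is convex or concave in the intervention, enters (\ref{eq:v}) only through the linear term. This is why one argument covers both cases. The argument relies on quadratic costs, which make spending additive across components, and we claim nothing for other cost functions.

\appendix

\section{Proofs}\label{sec:proofs}

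\begin{proof}[Proof of Theorem \ref{thm}]
Let $\bm{y}^*$ be any solution of (IT); one exists by compactness. Write $z_\ell=\py^*_\ell$. Treat unspent money as a component $0$, with $c_0=d_0=0$ and $z_0=(C-\Vert\bm{y}^*\Vert^2)^{1/2}$. By (\ref{eq:gain}) and (\ref{eq:v}), we have $d_\ell z_\ell\ge0$, and the amounts $s_\ell=z_\ell^2$ maximize $\sum_{\ell=0}^n v_\ell(s_\ell)$ over all divisions of $C$ into nonnegative parts.

The marginal return $v_\ell'(s_\ell)$ equals $c_\ell+d_\ell/z_\ell$ when $z_\ell\ne0$. When $z_\ell=0$ it is a right derivative, equal to $c_\ell$ if $d_\ell=0$ and to $+\infty$ otherwise. It is always at least $c_\ell$. Let $\mu$ be the highest of these $n+1$ returns.

Every component with $z_\ell\ne0$ has marginal return $\mu$, since otherwise moving a little of its money to a component with return $\mu$ would raise welfare. As $C>0$, some $z_\ell$ is nonzero. So $\mu$ is finite, and $d_\ell=0$ whenever $z_\ell=0$. Therefore
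\begin{equation}\label{eq:key}
\mu\ge c_\ell\qquad\text{and}\qquad(\mu-c_\ell)z_\ell=d_\ell\qquad\text{for }\ell=0,1,\dots,n.
\end{equation}
In particular $\mu\ge0$, $\mu z_0=0$, and $\bm{y}^*$ is a stationary point of $W(\hb+\bm{y})-\mu\Vert\bm{y}\Vert^2$. That is, $\mu$ is the Lagrange multiplier of the budget.

The theorem can now be read off (\ref{eq:key}). If $z_0\ne0$, then $\mu=0$, so $w<0$ and $\bm{y}^*=-\hb$. This gives $\Vert\hb\Vert^2=C-z_0^2<C$, contrary to Assumption \ref{as:budget}. If $\mu=c_k$ for some $k\ge1$, then $c_k$ is the largest of $c_0,\dots,c_n$, so $w>0$ and $\mu=w\bar\alpha$. Then $\pb_\ell=0$ for $\ell\in M$, and spending on the other principal components is $\bar{C}$, so $\bar{C}\le C$, contrary to Assumption \ref{as:nondeg}. Hence $\Vert\bm{y}^*\Vert^2=C$ and, for $\ell=1,\dots,n$,
\[
\mu>w\alpha_\ell\qquad\text{and}\qquad \py^*_\ell=\frac{w\alpha_\ell}{\mu-w\alpha_\ell}\,\pb_\ell .
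\]
Summing squares gives (\ref{eq:LM}), so $\hb\ne\bm{0}$, and dividing by $\Vert\bm{y}^*\Vert=\sqrt{C}$ gives (\ref{eq:sim}). The left side of (\ref{eq:LM}) is strictly decreasing for $\mu>\max_\ell w\alpha_\ell$. Thus $\mu$ is unique, and so is $\bm{y}^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $w>0$, $\pb_\ell=0$ for $\ell\in M$, and $C\ge\bar{C}$. Let $\mu>w\bar\alpha$. Each nonzero term on the left of (\ref{eq:LM}) is strictly smaller than the corresponding term of $\bar{C}$. The left side is therefore zero or less than $\bar{C}$, and in both cases it is less than $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:price}]
Keep the notation of the proof of Theorem \ref{thm}. For $\ell=0,\dots,n$ and all $s\ge0$,
\[
v_\ell(s)\le v_\ell(s_\ell)+\mu(s-s_\ell).
\]
If $s_\ell>0$, this is the tangent bound for the concave function $v_\ell$. If $s_\ell=0$, it reads $c_\ell s\le\mu s$. Summing over any division of $C+t$ gives $V(C+t)\le V(C)+\mu t$. Conversely, choose $k$ with $s_k>0$. For $|t|<s_k$, changing only the spending on $k$ shows that
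\[
V(C+t)\ge V(C)+v_k(s_k+t)-v_k(s_k)=V(C)+\mu t+o(t).\qedhere
\]
\end{proof}

\end{document}
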